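\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Weak Brill-Noether via ideal sheaves]{Weak Brill-Noether for rational surfaces via ideal sheaves of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun and Huizenga proved that on a del Pezzo surface of degree at least 4, a general prioritary sheaf with nef first Chern class and Euler characteristic zero has no cohomology. We show that this follows from a single extension of a trivial bundle by a twisted ideal sheaf of general points. The proof has no cases and no induction, and it also covers cubic surfaces. Using direct sums of twisted ideal sheaves, we give short proofs of their weak Brill-Noether theorems for Hirzebruch surfaces and blowups of the plane as well.
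\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,H)$ be a smooth polarized surface over $\mathbb{C}$, and fix a Chern character $\bv$ of rank $r>0$ with $\chi(\bv)=0$. Write $\nu(\bv)=c_1(\bv)/r$ for its total slope and $M_{X,H}(\bv)$ for the corresponding moduli space of Gieseker semistable sheaves. The character $\bv$ is \emph{stable} when this space is nonempty.

\begin{definition}[\cite{CH18}]
We say that \emph{weak Brill-Noether} holds for $M_{X,H}(\bv)$ if some $H$-semistable sheaf of character $\bv$ has no cohomology in any degree.
\end{definition}

G\"ottsche and Hirschowitz \cite{GH} established this property on $\PP^2$ in rank at least 2. Coskun and Huizenga \cite[Theorems 1.4--1.6]{CH18} then proved three theorems about other rational surfaces. In this paper we prove all three. Our main contribution is a short proof of the theorem on del Pezzo surfaces.

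The first theorem concerns the Hirzebruch surface $\F_e$, $e\geq 0$, with fiber class $F$ and a section $E$ satisfying $E^2=-e$.

\begin{theorem}\label{thm-H}
Let $H$ be an ample divisor on $\F_e$, and let $\bv$ be a stable character of rank $r\geq 2$ with $\chi(\bv)=0$ and $c_1(\bv)=kE+lF$. Assume that $k/r\geq -1$, and that $l/r\geq -1-e/2$ in case $k/r=-1$. Then weak Brill-Noether holds for $M_{X,H}(\bv)$, where $X=\F_e$, exactly when $\nu(\bv)\cdot E\geq -1$.
\end{theorem}

The conditions on $k$ and $l$ are the normalization by Serre duality made in \cite{CH18}. The other two theorems are stated for the stack $\cP_{X,F}(\bv)$ of $F$-prioritary sheaves, which we recall in \S\ref{sec-prelim}. On a blowup of $\PP^2$ at distinct points, $L$ denotes the class of a line, the $E_i$ are the exceptional curves, and $F=L-E_1$. On $\PP^1\times\PP^1$, $F$ is either ruling.

\begin{theorem}\label{thm-B}
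Let $X$ be $\PP^2$ blown up at $k\geq 1$ distinct points. Let $\bv$ be a character of positive rank with $\chi(\bv)=0$ and $\nu(\bv)=\delta L-\sum\alpha_iE_i$, where $\delta\geq 0$ and all $\alpha_i\geq 0$. If the divisor $\lfloor\delta\rfloor L-\sum\lceil\alpha_i\rceil E_i$ has no higher cohomology, then $\cP_{X,F}(\bv)$ is nonempty and its general member has no cohomology.
\end{theorem}

\begin{theorem}\label{thm-D}
Let $X\neq\PP^2$ be a del Pezzo surface of degree at least $3$. If $\bv$ is a character of positive rank with $\chi(\bv)=0$ and $c_1(\bv)$ nef, then $\cP_{X,F}(\bv)$ is nonempty and its general member has no cohomology. If moreover $\bv$ is stable for an ample divisor $H$, then weak Brill-Noether holds for $M_{X,H}(\bv)$.
\end{theorem}

The plane is left out only because it has no class $F$. In degree at least $4$, this is \cite[Theorems 1.6 and 5.1]{CH18}.

By Walter's irreducibility theorem \cite{Walter}, each vanishing statement comes down to finding one prioritary sheaf without cohomology. The method of \cite{CH18} is to start from a prioritary direct sum of line bundles with no higher cohomology and to remove its sections by elementary modifications. On a del Pezzo surface, one must then split a nef class $D$ into $r$ classes of nearly equal degree, none of which has higher cohomology. This takes the list of $(-1)$-curves, the Weyl group, a reduction to the blowup at two points, and an induction on $r$ with several cases. Levine and Zhang \cite{LZ} treat arbitrary Euler characteristic in degree at least $4$, again by means of direct sums of line bundles and the Weyl group.

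We do not split $D$ at all. If $Z$ consists of $h^0(\OO_X(D))+r-1$ general points, then the only cohomology of $I_Z(D)$ is an $H^1$ of dimension $r-1$. Hence the universal extension
$$0\to I_Z(D)\to\cE\to\OO_X^{r-1}\to 0$$
has no cohomology. The point is that when $-(K_X+F)$ is effective, the vanishing of $H^0(\cE)$ already forces this extension to be prioritary. Beyond the irreducibility of $\cP_{X,F}(\bv)$, on which the earlier proofs also rely, the argument uses only Serre duality and Kodaira vanishing.

Universal extensions are a standard device, and ours resembles the Serre construction with subsheaf and quotient exchanged. Costa and Mac\'ias Tarr\'io \cite{CM} use Serre-type extensions to produce prioritary bundles on ruled surfaces. The closest earlier argument is due to Goller and Lin \cite[Proposition 2.5]{GL}; see also \cite{GLL} for $\PP^2$. When $D$ is the class of a smooth curve, they take extensions of a general line bundle on that curve by $\OO_X^r$. They obtain sheaves with no higher cohomology in the range $r\leq\chi\leq r-D\cdot(K_X+F)$, and they too deduce the prioritary condition from $H^0(\cE(K_X+F))=0$. They do not state Theorem \ref{thm-D}. To reach it by their route, one would also have to represent nef classes by smooth curves, deal with the classes that contain no irreducible curve, and lower $\chi$ to zero by elementary modifications. Our construction needs no curve and none of these steps.

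For the vanishing in Theorems \ref{thm-H} and \ref{thm-B} we keep the idea of rounding the slope from \cite[\S 4]{CH18} and \cite[\S 3]{CH20}, and our proof of Theorem \ref{thm-B} is essentially the original one. Working directly with ideal sheaves removes the need to follow the prioritary condition through elementary modifications. Our proof of Theorem \ref{thm-H} uses no exceptional collections, discriminants or Bogomolov inequality. We do not discuss the resolutions of general sheaves that the exceptional collections of \cite[\S 3]{CH18} also provide.

\subsection*{The organization of the paper}
Section \ref{sec-prelim} recalls Walter's theorem and two facts about rank one sheaves. Section \ref{sec-sums} proves Theorems \ref{thm-H} and \ref{thm-B}. Section \ref{sec-dP}, which does not depend on \S\ref{sec-sums}, proves Theorem \ref{thm-D}.

\section{Preliminaries}\label{sec-prelim}

From now on, $X$ is a smooth projective rational surface with a morphism $\pi\colon X\to\PP^1$ whose general fiber is $\PP^1$. The fiber class $F$ is nef and satisfies $F\cdot(K_X+F)=-2$. We have $H^1(\OO_X)=H^2(\OO_X)=0$. By Riemann-Roch, a Chern character is determined by its rank, $c_1$ and $\chi$. The cohomology of a divisor $D$ means that of $\OO_X(D)$.

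\subsection*{Prioritary sheaves}
A sheaf $\cE$ is \emph{$F$-prioritary} if it is torsion-free and $\Ext^2(\cE,\cE(-F))=0$. By Serre duality, this vanishing is equivalent to
\begin{equation}\label{eq-prior}
\Hom(\cE,\cE(K_X+F))=0.
\end{equation}
The $F$-prioritary sheaves of character $\bv$ form an open substack $\cP_{X,F}(\bv)$ of the stack of coherent sheaves.

\begin{theorem}[Walter {\cite[Proposition 2]{Walter}}]\label{thm-Walter}
If $\bv$ has rank at least $2$, then $\cP_{X,F}(\bv)$ is irreducible whenever it is nonempty.
\end{theorem}

The same holds in rank one. There the sheaves are the $I_Z(D)$, with $D$ fixed and $Z$ varying in a Hilbert scheme of points of $X$, which is irreducible \cite{Fogarty}.

\begin{corollary}\label{cor-one}
Suppose that one sheaf in $\cP_{X,F}(\bv)$ has no cohomology. Then the general one has none. If in addition $H$ is ample, $H\cdot(K_X+F)<0$, and $\bv$ is stable for $H$, then weak Brill-Noether holds for $M_{X,H}(\bv)$.
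\end{corollary}

\begin{proof}
The locus of sheaves without cohomology is open by semicontinuity, so it is dense by irreducibility. If $H\cdot(K_X+F)<0$, then every $H$-semistable sheaf satisfies \eqref{eq-prior}, as one sees by comparing slopes. The semistable sheaves therefore form a nonempty open substack of $\cP_{X,F}(\bv)$, which must meet that locus.
\end{proof}

\subsection*{Rank one sheaves}
Both of the following facts are standard.

\begin{lemma}\label{lem-points}
Let $D$ be a divisor with no higher cohomology, let $m\geq 0$, and let $Z$ be a set of $h^0(\OO_X(D))+m$ general points. Then $I_Z(D)$ has $h^0=h^2=0$ and $h^1=m$.
\end{lemma}

\begin{proof}
Vanishing at a general point is a nontrivial condition on any nonzero space of sections, so $H^0(I_Z(D))=0$. The rest follows from the sequence $0\to I_Z(D)\to\OO_X(D)\to\OO_Z\to 0$.
\end{proof}

\begin{lemma}\label{lem-hom}
Let $Z,Z'\subset X$ be finite sets, possibly empty. If $N\cdot D'<N\cdot D$ for some nef divisor $N$, then $\Hom(I_Z(D),I_{Z'}(D'))=0$.
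\end{lemma}

\begin{proof}
A nonzero map induces a nonzero map $\OO_X(D)\to\OO_X(D')$ of double duals. Then $D'-D$ is effective, so $N\cdot(D'-D)\geq 0$.
\end{proof}

\section{Direct sums of ideal sheaves}\label{sec-sums}

In this section we treat the two situations in which $c_1(\bv)$ can be split simply by rounding. The following lemma takes the place of \cite[Lemmas 4.1 and 4.2]{CH18}.

\begin{lemma}\label{lem-sum}
Let $D_1,\dots,D_r$ be divisors with no higher cohomology. Suppose that a nef divisor $N$ satisfies $N\cdot(K_X+F)=-2$ and $N\cdot(D_j-D_i)\leq 1$ for all $i,j$. Then there is an $F$-prioritary sheaf of rank $r$ and first Chern class $\sum D_i$ that has no cohomology.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-points} with $m=0$, there are finite sets $Z_i$ such that $\cE=\bigoplus I_{Z_i}(D_i)$ has no cohomology. Since $N\cdot(D_j+K_X+F)<N\cdot D_i$ for all $i,j$, Lemma \ref{lem-hom} gives \eqref{eq-prior}.
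\end{proof}

\subsection{Hirzebruch surfaces}
Here $X=\F_e$ and $K_X=-2E-(e+2)F$. The class $-(K_X+F)$ is effective and nonzero, so Corollary \ref{cor-one} applies to every polarization.

\begin{proof}[Proof of Theorem \ref{thm-H}]
Put $m=c_1(\bv)\cdot E=l-ke$, so that
$$c_1(\bv)=k(E+eF)+mF.$$

Suppose first that $m\geq -r$. Write $k=\sum a_i$ and $m=\sum b_i$, each as a sum of $r$ integers that differ from one another by at most $1$. All these integers are at least $-1$. For $D_i=a_i(E+eF)+b_iF$ we have
$$R^1\pi_*\OO_X(D_i)=0\quad\text{and}\quad\pi_*\OO_X(D_i)=\bigoplus_{0\leq j\leq a_i}\OO_{\PP^1}(b_i+je),$$
so $D_i$ has no higher cohomology. Weak Brill-Noether follows from Lemma \ref{lem-sum} with $N=F$ and Corollary \ref{cor-one}.

Now suppose that $m<-r$. Then $k>-r$, because $k=-r$ would give $m/r=l/r+e\geq -1$. Assume that some semistable sheaf $\cE$ of character $\bv$ has no cohomology. Riemann-Roch gives
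$$\chi(\cE(F))=k+r>0\quad\text{and}\quad\chi(\cE(-E))=-m-r>0.$$
The group $H^2(\cE(F))$ is a quotient of $H^2(\cE)=0$, and $H^0(\cE(-E))$ is a subspace of $H^0(\cE)=0$. Hence $H^0(\cE(F))$ and $H^2(\cE(-E))$ are both nonzero. Applying Serre duality to the second group, we obtain nonzero maps $\OO_X(-F)\to\cE$ and $\cE\to\OO_X(K_X+E)$. Semistability then gives
$$-F\cdot H\leq\nu(\bv)\cdot H\leq(K_X+E)\cdot H.$$
Thus $(E+(e+1)F)\cdot H\leq 0$, which is impossible since $H$ is ample.
\end{proof}

\subsection{Blowups of $\PP^2$}
We round the slope as in \cite[Theorem 4.5]{CH18}.

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $D_0=\lfloor\delta\rfloor L-\sum\lceil\alpha_i\rceil E_i$. Then
$$c_1(\bv)=rD_0+pL+\sum q_iE_i$$
for integers $0\leq p,q_i<r$. We can therefore write $c_1(\bv)=D_1+\dots+D_r$, where each $D_j$ is $D_0$ plus the sum of a subset of $\{L,E_1,\dots,E_k\}$. Add these smooth rational curves to $D_0$ one at a time. Each step gives a sequence
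$$0\to\OO_X(B)\to\OO_X(B+C)\to\OO_C(B+C)\to 0$$
whose last term has degree $\lfloor\delta\rfloor+1$ or $\lceil\alpha_i\rceil-1$. This degree is at least $-1$, so $D_j$, like $D_0$, has no higher cohomology. Now apply Lemma \ref{lem-sum} with $N=L$ and Corollary \ref{cor-one}.
\end{proof}

\section{Del Pezzo surfaces}\label{sec-dP}

In this section we prove Theorem \ref{thm-D} by placing the whole first Chern class in one rank one subsheaf.

\begin{proposition}\label{prop-ext}
Let $D$ be a nef divisor on $X$ with no higher cohomology, and let $r\geq 1$. There is a torsion-free sheaf $\cE$ of rank $r$ with $c_1(\cE)=D$ such that
\begin{enumerate}
\item $\cE$ has no cohomology, and
\item $\Hom(\cE,\cE(-C))=0$ for every nonzero effective divisor $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-points}, there is a sheaf $\cA=I_Z(D)$ with $h^0(\cA)=h^2(\cA)=0$ and $h^1(\cA)=r-1$. A basis of $H^1(\cA)=\Ext^1(\OO_X,\cA)$ defines an extension
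\begin{equation}\label{eq-ext}
0\to\cA\to\cE\to\OO_X^{r-1}\to 0
\end{equation}
whose connecting map $H^0(\OO_X^{r-1})\to H^1(\cA)$ is an isomorphism. The sheaf $\cE$ is torsion-free of rank $r$ with $c_1(\cE)=D$. Since $\OO_X$ has no higher cohomology, the long exact sequence gives (1).

For (2), let $\phi\colon\cE\to\cE(-C)$ be a map, and choose an ample divisor $N$. Since $N\cdot C>0$ and $N\cdot D\geq 0$, Lemma \ref{lem-hom} shows that $\cA$ has no nonzero map to $\cA(-C)$ or to $\OO_X(-C)$. By \eqref{eq-ext}, it has none to $\cE(-C)$. Thus $\phi$ factors through $\OO_X^{r-1}$, so it is given by sections of $\cE(-C)$. But $H^0(\cE(-C))\subset H^0(\cE)=0$, and so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-D}]
The nonzero class $C=-(K_X+F)$ is effective. Indeed, on $\PP^1\times\PP^1$ it has bidegree $(1,2)$. Otherwise $X$ is the blowup of $\PP^2$ at $k\leq 6$ points, $C=2L-E_2-\dots-E_k$, and any five points of the plane lie on a conic.

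Let $D=c_1(\bv)$. Since $D-K_X$ is ample, Kodaira vanishing shows that $D$ has no higher cohomology. The sheaf $\cE$ of Proposition \ref{prop-ext} has no cohomology, so its character is $\bv$. It is $F$-prioritary by part (2) and \eqref{eq-prior}. Since $H\cdot(K_X+F)=-H\cdot C<0$ for every ample $H$, Corollary \ref{cor-one} completes the proof.
\end{proof}

\begin{remark}
Since $H^1(\OO_X(D))=0$, the pushout of \eqref{eq-ext} along $\cA\subset\OO_X(D)$ splits. Thus $\cE$ is a subsheaf of finite colength in $\OO_X(D)\oplus\OO_X^{r-1}$. When $r\geq 2$ and $D+K_X+F$ is effective, this direct sum is not prioritary. The points that remove its sections also remove the maps that violate \eqref{eq-prior}. This is why one does not need to begin with a prioritary direct sum.
\end{remark}

\end{document}
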